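\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cW{\mathcal W}
\def\fA{\mathfrak A}
\def\oO{\overline{\Omega}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\title[Agler-Commutant Lifting on Finitely Connected Domains]
{Agler-Commutant Lifting on Finitely Connected Domains, with Sharp Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A20 (Primary), 47A48, 47A57, 47B32 (Secondary)}
\keywords{commutant lifting, test functions, Schur class, annulus, finitely connected domain}

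\begin{document}

\begin{abstract}
A commutant lifting theorem of Agler type is proved on every planar domain
bounded by finitely many analytic curves. It applies to arbitrary compressions of the Hardy
shift to co-invariant subspaces, with no condition on the spectrum, and it
characterizes lifting to the full operator-valued Schur class. The test
functions are the matrix inner functions of minimal degree. On an annulus the
scalar ones suffice, and the theorem of McCullough and Sultanic \cite{MS} is a
special case. On a domain with $n$ boundary curves there is a Hardy space for
which every operator $X$ in the commutant has a lifting of norm at most
$\sqrt n\,\|X\|$, and no smaller constant depending only on $n$ will do. For the
annulus $q<|z|<1$ the best constant is found for each of Sarason's Hardy spaces.
For the space used in \cite{MS} it is $\sqrt{2(1+q^2)}/(1+q)$.
\end{abstract}

\maketitle

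\section{Introduction}

In the approach to Pick interpolation begun by Agler \cite{Ag}, a problem is
solvable when its data decompose as a positive combination of the kernels
$1-\psi(z)\psi(w)^*$, with $\psi$ running over a set of test functions.
Infinite sets of test functions are treated in \cite{DM} and matrix-valued
ones in \cite{BG2}. There are corresponding commutant lifting theorems for the
polydisc \cite{BLTT}, for other spaces in several variables \cite{AE,BBD},
and for finite sets of test functions \cite{MS0}.

McCullough and Sultanic \cite{MS} proved such a theorem on an annulus, where
infinitely many test functions are needed. They use one distinguished Hardy
space and assume that the spectrum of the model operator lies in the open
annulus. This excludes the shift itself, as well as interpolation at any
sequence of points approaching the boundary. Their liftings belong to the
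Schur-Agler class, and they leave open whether this is the whole
operator-valued Schur class.

Theorem \ref{thm:main} removes these restrictions and replaces the annulus by an
arbitrary finitely connected domain. There are two main new ingredients. The
first is a uniqueness lemma (Lemma \ref{lem:unique}) which takes the place of
the spectral hypothesis. The second concerns the test functions. Scalar test
functions do not generate the matrix Schur class in general \cite{DMrat}, and
Ball and Guerra Huam\'an \cite{BG1,BG2} use instead the extreme points of the
matrix Herglotz class. We show that the matrix inner functions of minimal
degree suffice, and that they are uniformly bounded on a fixed neighborhood of
the closed domain, whatever their size. This uniformity is what the uniqueness
lemma requires.

We also determine how much larger than $\|X\|$ the norm of a lifting of $X$ may
have to be. The theorems of Abrahamse \cite{Ab} and Ball \cite{B} express the
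least norm, in finite multiplicity, as a supremum over a family of Hardy
spaces. For a single Hardy space, some finite constant follows from the lifting
theorem for complete Pick kernels \cite{BTV} and the renorming in \cite{ARS}.
For the Hardy space of \cite{MS}, the norm comparison of Tsikalas \cite{Ts}
gives $\sqrt2$ in this way. Theorem \ref{thm:sqrtn} gives the best constant
depending only on the connectivity, and Theorem \ref{thm:annulus} gives the best
constant for each annulus and each of its Sarason spaces. The best constant for
an individual domain with three or more boundary curves is not determined here.

Several ideas are borrowed. The lurking isometry argument is that of
\cite{Ag,BLTT,MS}, and the use of Herglotz measures with period constraints
follows \cite{AHR,DMrat,BG1}. The dilation in Lemma \ref{lem:dilate} is modeled
on the maximal dilations of \cite{DMbdry,EH}. On the annulus, the reduction from
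matrix to scalar test functions is in essence due to McCullough \cite{Mc}; see
also \cite{BG2,DJM}.

\section{Preliminaries and Main Results}

Let $\Omega$ be a bounded domain whose boundary consists of $n\ge2$ disjoint
analytic Jordan curves $B_0,\dots,B_{n-1}$, with $B_0$ the outer one. Fix
$b\in\Omega$. When $\Omega$ is the annulus $\mathbb A=\{q<|z|<1\}$, take
$b=\sqrt q$. Hilbert spaces need not be separable.

\subsection{The test functions}
An \emph{inner function of size $N$} is an $N\times N$ matrix function $\psi$,
analytic near $\oO$ and unitary on $\partial\Omega$. Its \emph{degree} is the
number of zeros of $\det\psi$ in $\Omega$. If $\psi(b)=0$, the degree is at
least $nN$ (see Section \ref{sec:details}). Call $\psi$ \emph{minimal} if
$\psi(b)=0$ and the degree equals $nN$, and let $\Psi$ be the set of minimal
inner functions of all sizes. On $\mathbb A$, let $\Psi_1$ be the set of scalar
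$\psi\in\Psi$ with $\psi(1)=1$. This is the circle of test functions used in
\cite{MS}.

Throughout, $\phi$ is a fixed scalar member of $\Psi$, for instance the Ahlfors
function at $b$ \cite{Fi}. It maps $\partial\Omega$ onto the unit circle as an
unbranched $n$-fold cover, and $|\phi|>1$ just outside $\oO$.

\begin{proposition}\label{prop:uniform}
There is a neighborhood of $\oO$ to which every $\psi\in\Psi$ extends
analytically with $\|\psi(z)\|\le2$.
\end{proposition}

\begin{definition}
A \emph{test system} is a unital $C^*$-algebra $\fA$ together with an
$\fA$-valued function $E$, analytic near $\oO$, such that $E(b)=0$ and
$\|E(z)\|\le1$ on $\Omega$.
\end{definition}

The maximum principle gives $\|E(z)\|<1$ for $z\in\Omega$. By Proposition
\ref{prop:uniform}, Cauchy's estimates and Vitali's theorem, the formula
$E(z)(\psi)=\psi(z)$ defines a test system in each of the following cases.
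\begin{itemize}
\item[(a)] $\fA$ is the algebra of bounded families $(a(\psi))_{\psi\in\Psi}$,
where $a(\psi)$ is a matrix of the same size as $\psi$.
\item[(b)] $\Omega=\mathbb A$ and $\fA=C(\Psi_1)$.
\end{itemize}

\subsection{Transfer functions}
A \emph{colligation} consists of a unital $*$-representation
$\rho:\fA\to\cB(\cE)$ and a unitary
$U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $\cE\oplus\cH$.
With $Z(z)=\rho(E(z))$, its \emph{transfer function} is
\[
F=D+C(I-ZA)^{-1}ZB.
\]
The Schur-Agler class $\mathcal S(E,\cH)$ is the set of all transfer functions.

\begin{proposition}\label{prop:schur}
For the systems {\rm(a)} and {\rm(b)}, $\mathcal S(E,\cH)$ is the closed unit
ball of $H^\infty(\Omega,\cB(\cH))$.
\end{proposition}

Propositions \ref{prop:uniform} and \ref{prop:schur} are proved in Section
\ref{sec:details}.

\subsection{Hardy spaces and the model operator}
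A \emph{weight} is a measure $\sigma$ on $\partial\Omega$ with a positive
continuous density with respect to arclength. The space $H^2_\sigma$ is the
closure in $L^2(\sigma)$ of the rational functions with poles off $\oO$.
Different weights give the same space of analytic functions, with equivalent
norms. One weight is harmonic measure $\omega$ at $b$. For it, the reproducing
kernel at $b$ is the constant $1$. On $\mathbb A$, Sarason's spaces $H^2_t$,
$t>0$, have the norms
\[
\Big\|\sum_{j\in\mathbb Z}f_jz^j\Big\|_t^2=\sum_{j\in\mathbb Z}|f_j|^2(1+tq^{2j});
\]
see \cite{S}. Multiplication by $z$ is unitary from $H^2_{q^2t}$ onto $H^2_t$, so
nothing is lost by assuming $q^2\le t\le1$.

Let $M_f$ denote multiplication by $f$ on $H^2_\sigma\otimes\cH$. A \emph{model}
over $H^2_\sigma$ is an isometry $V:\cM\to H^2_\sigma\otimes\cH$ whose range is
invariant under $M_f^*$ for every $f\in H^\infty(\Omega)$. Put
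\[
T_f=V^*M_fV,\qquad T=T_z,\qquad R^*h=V^*(1\otimes h)\quad(h\in\cH).
\]
Then $V^*M_f=T_fV^*$, and $f\mapsto T_f$ is a contractive unital homomorphism.
Hence the spectrum of $T$ lies in $\oO$, and $T_f=f(T)$ when $f$ is analytic near
$\oO$. A function $F\in H^\infty(\Omega,\cB(\cH))$ \emph{lifts} $X\in\cB(\cM)$ if
$XV^*=V^*M_F$.

\subsection{Agler decompositions}
Let $\Gamma$ denote a contour surrounding $\oO$ in the domain of analyticity of
the functions at hand. For a completely positive map $\mu:\fA\to\cB(\cM)$, let
\[
\mu[T]=\frac1{4\pi^2}\int_\Gamma\int_\Gamma
(z-T)^{-1}\mu\big(E(z)E(w)^*\big)(\bar w-T^*)^{-1}\,dz\,d\bar w .
\]
An \emph{Agler decomposition} for $(T,X)$ is a completely positive $\mu$ such that
\begin{equation}\label{eq:ad}
R^*R-XR^*RX^*=\mu(1)-\mu[T].
\end{equation}
For the system (b), $\mu$ is a positive operator measure on $\Psi_1$ and
$\mu[T]=\int T_\psi\,d\mu(\psi)\,T_\psi^*$. The Riemann sums converge in norm,
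because $\psi(z)$ is uniformly continuous on $\Psi_1\times\Gamma$.

\subsection{The main results}

\begin{theorem}\label{thm:main}
Let $(\fA,E)$ be a test system, let $V$ be a model over any $H^2_\sigma$, and
suppose $XT=TX$. Then the following two statements are equivalent.
\begin{itemize}
\item[(sc)] Some $F\in\mathcal S(E,\cH)$ lifts $X$.
\item[(ad)] The pair $(T,X)$ has an Agler decomposition.
\end{itemize}
For the systems {\rm(a)} and {\rm(b)}, they hold if and only if $X$ has a
lifting $F\in H^\infty(\Omega,\cB(\cH))$ with $\|F\|_\infty\le1$.
\end{theorem}

\begin{remark}
The theorem of \cite{MS} is the equivalence of (sc) and (ad) for the system (b)
and a separable minimal model over $H^2_1$, with the spectrum of $T$ inside
$\mathbb A$. To compare the definitions, let $\zeta_j$ be the normalized
monomials and put $k(T,T^*)(G)=\sum\zeta_j(T)G\zeta_j(T)^*$. The identity
$V^*V=I$ reads $k(T,T^*)(R^*R)=I$. So the left side of \eqref{eq:ad} is the
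operator $\frac1k(T,T^*)(I-XX^*)$ of \cite{MS}.

In \cite{MS} it is also required that $\Lambda\succeq T_f\Lambda T_f^*$ for
$\|f\|_\infty\le1$, whenever $\Lambda=k(T,T^*)(G)$ and $G$ is a value of the
measure $\mu$. This is automatic. Indeed, with
$Jm=\sum\zeta_j\otimes\zeta_j(T)^*m$, the difference equals
$J^*((I-M_fM_f^*)\otimes G)J$. Without the spectral hypothesis, the series
$k(T,T^*)(G)$ can diverge.
\end{remark}

By a \emph{scalar Pick problem} we mean the case in which $\cH=\mathbb C$ and
the range of $V$ is spanned by finitely many kernel functions. Then $X=T_g$ for
some $g$, and $F$ lifts $X$ exactly when $F=g$ at the corresponding points.

\begin{theorem}\label{thm:sqrtn}
For every model over $H^2_\sigma$ with $d\sigma=|d\phi|$, each $X$ commuting with
$T$ has a lifting $F$ with
\[
\|F\|_\infty\le\sqrt n\,\|X\|.
\]
If $c<\sqrt n$, there is a domain with $n$ boundary curves on which, for every
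weight, some scalar Pick problem has no lifting with $\|F\|_\infty\le c\|X\|$.
\end{theorem}

\begin{theorem}\label{thm:annulus}
Let $q^2\le t\le1$. For every model over $H^2_t$, each $X$ commuting with $T$ has
a lifting $F$ with
\[
\|F\|_\infty\le C_t\|X\|,\qquad C_t=\frac{\sqrt{(1+t)(q^2+t)}}{q+t}.
\]
For all $q$ and $t$ this constant is best possible, even for scalar Pick
problems.
\end{theorem}

Since $C_t^2=1+(1-q)^2t/(q+t)^2$, the constant is smallest exactly at the
equivalent endpoints $t=q^2$ and $t=1$. This gives another characterization of
the distinguished Hardy space of \cite{MS}.

\section{More on the Model Operator}

Given $G\in\cB(\cE,\cM)$ and a $\cB(\cE)$-valued function $Z$ analytic near
$\oO$, put
\[
G\cdot Z=\frac1{2\pi i}\int_\Gamma(\lambda-T)^{-1}GZ(\lambda)\,d\lambda .
\]
If $\mu(a)=G\rho(a)G^*$ and $Z=\rho\circ E$, then $\mu[T]=(G\cdot Z)(G\cdot Z)^*$.
By Stinespring's theorem, (ad) therefore says that there exist $\rho$ and $G$
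such that
\begin{equation}\label{eq:lurk}
GG^*+XR^*RX^*=(G\cdot Z)(G\cdot Z)^*+R^*R .
\end{equation}
For $H:\Omega\to\cB(\cE,\cH)$, write $\widehat H$ for the map $u\mapsto H(\cdot)u$.

\begin{lemma}\label{lem:hat}
{\rm(i)} If $\widehat H$ is bounded from $\cE$ to $H^2_\sigma\otimes\cH$, then so
is $\widehat{HZ}$, and $V^*\widehat{HZ}=(V^*\widehat H)\cdot Z$.

{\rm(ii)} If $XT=TX$, then $F\in H^\infty(\Omega,\cB(\cH))$ lifts $X$ if and only
if $V^*\widehat F=XR^*$.
\end{lemma}

\begin{proof}
Cauchy's formula gives
$\widehat{HZ}=\frac1{2\pi i}\int_\Gamma(\lambda-M_z)^{-1}\widehat HZ(\lambda)\,d\lambda$,
and (i) follows on applying $V^*$. For (ii), if $f$ is rational with poles off
$\oO$, then $V^*M_F(f\otimes h)=T_fV^*\widehat Fh$ and
$XV^*(f\otimes h)=T_fXR^*h$. Such vectors $f\otimes h$ span a dense subspace.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $W$ be a $\cB(\cE)$-valued function, analytic near $\oO$ and contractive on
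$\Omega$, with $W(b)=0$. If $\Delta\in\cB(\cE,\cM)$ and $\Delta=\Delta\cdot W$,
then $\Delta=0$.
\end{lemma}

\begin{proof}
We use $H^2_\omega$ as an auxiliary space. It is the orthogonal sum of the
spaces $\phi^j\cW$, $j\ge0$, where $\cW=H^2_\omega\ominus\phi H^2_\omega$. The
space $\cW$ has dimension $n$ and contains $1$. Its members extend analytically
across $\partial\Omega$. Indeed, for $e\in\cW$ the measure $\phi\bar e\,d\omega$
annihilates $H^2_\omega$, so it equals $\tilde e\,dz$ with
$\tilde e\in H^2_\omega$. Since $d\omega/dz$ is real analytic and nonvanishing,
Schwarz reflection applies.

For $\lambda\in\Gamma$, define $c_j(\lambda)\in\cB(\cW)$ by
\begin{equation}\label{eq:expand}
(\lambda-z)^{-1}e=\sum_{j\ge0}\phi^j\,c_j(\lambda)e,\qquad e\in\cW.
\end{equation}
Then $\langle c_j(\lambda)e,e'\rangle=
\int_{\partial\Omega}(\lambda-z)^{-1}\phi^{-j}e\,\overline{e'}\,d\omega$, and
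$e\,\overline{e'}\,d\omega/dz$ extends analytically to a neighborhood of
$\partial\Omega$. Move the path of integration to a nearby level set
$|\phi|=1/r$, with $r<1$. This gives $\|c_j(\lambda)\|=O(r^j)$ uniformly on
$\Gamma$. In particular, \eqref{eq:expand} converges uniformly on
$\Omega\times\Gamma$.

Define operators on $\cW\otimes\cE$ by
\[
W_j=\frac1{2\pi i}\int_\Gamma c_j(\lambda)\otimes W(\lambda)\,d\lambda .
\]
Then $\|W_j\|=O(r^j)$, and $Wv=\sum_j\phi^jW_jv$ for $v\in\cW\otimes\cE$. Define
$L:\cW\otimes\cE\to\cM$ by $L(e\otimes u)=T_e\Delta u$. Applying the homomorphism
$f\mapsto T_f$ to \eqref{eq:expand} gives
\begin{equation}\label{eq:L}
\sum_jT_\phi^jLW_j(e\otimes u)=T_e(\Delta\cdot W)u=L(e\otimes u).
\end{equation}

Fix $m\in\cM$ and put $\xi_i=L^*T_\phi^{*i}m$. The contractions $M_\phi^{*i}$
tend to zero on kernel functions, hence strongly. Thus $\xi_i\to0$. By
\eqref{eq:L}, $\xi_i=\sum_jW_j^*\xi_{i+j}$. Let
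$y_N=\sum_{i<N}\phi^i\xi_i\in H^2_\omega\otimes\cE$. Then
\[
\|y_N\|^2-\langle Wy_N,y_N\rangle=\sum_{i<N\le i+j}\langle W_j\xi_i,\xi_{i+j}\rangle .
\]
The modulus of the right side is at most
\[
\sup_i\|\xi_i\|\ \sup_{l\ge N}\|\xi_l\|\ \sum_jj\|W_j\|,
\]
which tends to zero. Since multiplication by $W$ is contractive,
\[
\|y_N-Wy_N\|^2\le2\re\big(\|y_N\|^2-\langle Wy_N,y_N\rangle\big)\longrightarrow0 .
\]
But $\phi(b)=0$ and $W(b)=0$, so the value of $y_N-Wy_N$ at $b$ is $\xi_0(b)$ for
every $N\geq 1$. Hence $\xi_0(b)=0$. For $u\in\cE$ it follows that
$\langle\Delta u,m\rangle=\langle1\otimes u,\xi_0\rangle=\langle u,\xi_0(b)\rangle=0$.
\end{proof}

\section{The Equivalence of (sc) and (ad)}\label{sec:proof}

\subsection{The colligation}

\begin{lemma}\label{lem:coll}
The transfer function $F$ of a colligation satisfies $\|F\|_\infty\le1$, and
there is a $G_0\in\cB(\cE,\cM)$ such that
\begin{equation}\label{eq:G0}
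\begin{pmatrix}G_0&V^*\widehat F\end{pmatrix}
=\begin{pmatrix}G_0\cdot Z&R^*\end{pmatrix}U .
\end{equation}
\end{lemma}

\begin{proof}
Let $H=C(I-ZA)^{-1}$. Then
\begin{equation}\label{eq:HU}
\begin{pmatrix}H&F\end{pmatrix}=\begin{pmatrix}HZ&I\end{pmatrix}U,
\end{equation}
and since $U$ is unitary,
\begin{equation}\label{eq:kernel}
I-F(z)F(w)^*=H(z)\big(I-Z(z)Z(w)^*\big)H(w)^* .
\end{equation}
In particular $\|F\|_\infty\le1$.

Let $k$ be the reproducing kernel of $H^2_\omega$. Multiplication by $Z$ is a
contraction on $H^2_\omega\otimes\cE$ whose range is orthogonal to the constants.
Therefore $k(z,w)(I-Z(z)Z(w)^*)\succeq I$ as kernels, and \eqref{eq:kernel} gives
\[
H(z)H(w)^*\preceq k(z,w)\big(I-F(z)F(w)^*\big)\preceq k(z,w)I .
\]
So $k(\cdot,w)\otimes h\mapsto H(w)^*h$ extends to a contraction, whose adjoint
is $\widehat H$. By the equivalence of norms, $\widehat H$ is also bounded into
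$H^2_\sigma\otimes\cH$. Put $G_0=V^*\widehat H$ and apply Lemma
\ref{lem:hat}(i) to \eqref{eq:HU}.
\end{proof}

\subsection{Proof that (ad) implies (sc)}
By \eqref{eq:lurk}, the map
\[
(G\cdot Z)^*m\oplus Rm\longmapsto G^*m\oplus RX^*m,\qquad m\in\cM,
\]
is a well defined isometry between subspaces of $\cE\oplus\cH$. Add to $\rho$ a
representation of sufficiently large infinite dimension, and let $G$ vanish on
the new summand. The two subspaces then have equal codimension, so the isometry
extends to a unitary $U^*$. Thus
\[
\begin{pmatrix}G&XR^*\end{pmatrix}=\begin{pmatrix}G\cdot Z&R^*\end{pmatrix}U .
\]
Let $F$ be the transfer function of $(\rho,U)$, and subtract \eqref{eq:G0}. With
$\Delta=G-G_0$, the result is
\[
\Delta=(\Delta\cdot Z)A=\Delta\cdot(ZA),\qquad
XR^*-V^*\widehat F=(\Delta\cdot Z)B .
\]
Lemma \ref{lem:unique} gives $\Delta=0$. Hence $V^*\widehat F=XR^*$, and $F$
lifts $X$ by Lemma \ref{lem:hat}(ii).

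\subsection{The converse}
If a transfer function $F$ lifts $X$, then $V^*\widehat F=XR^*$. Multiplying each
side of \eqref{eq:G0} on the right by its adjoint gives \eqref{eq:lurk}. The last
assertion of Theorem \ref{thm:main} follows from Proposition \ref{prop:schur}.
\qed

\section{The Norm of a Lifting}

This section proves Theorem \ref{thm:sqrtn}. We use the Sz.-Nagy--Foias theorem
\cite{FF} in the following form. Suppose $S$ is an isometry, $\pi$ is a
coisometry with $\pi S=S'\pi$, and $X$ commutes with $S'$. Then there is a $Y$
commuting with $S$ such that $\pi Y=X\pi$ and $\|Y\|=\|X\|$.

\subsection{The upper bound}
Take $S=M_\phi$ and $\pi=V^*$, and define $F(z)h=(Y(1\otimes h))(z)$. For a
polynomial $p$ we have $Y(p(\phi)\otimes h)=p(\phi)Fh$. Since $d\sigma=|d\phi|$,
the change of variable $\lambda=\phi(x)$ gives
\[
\int_{|\lambda|=1}|p(\lambda)|^2\sum_{\phi(x)=\lambda}\|(Fh)(x)\|^2\,|d\lambda|
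\le n\|X\|^2\|h\|^2\int_{|\lambda|=1}|p(\lambda)|^2\,|d\lambda| .
\]
Let $|p|^2$ run through translates of the Fej\'er kernels. It follows that the
boundary values of $Fh\in H^2_\sigma\otimes\cH$ have norm at most
$\sqrt n\,\|X\|\|h\|$ almost everywhere. Hence $\|F\|_\infty\le\sqrt n\,\|X\|$.
Finally $V^*\widehat Fh=V^*Y(1\otimes h)=XR^*h$, so $F$ lifts $X$.

\subsection{Sharpness}
The statement is invariant under M\"obius maps. So we may take $\Omega$ to be the
Riemann sphere with the closed discs of radius $\epsilon^2$ about
$0,1,\dots,n-1$ removed. Let $B_j$ be the circle about $j$. Given any weight
$\sigma$, let $k_\infty$ be the kernel function of $H^2_\sigma$ at $\infty$. The
measure $\tau=|k_\infty|^2\sigma/\|k_\infty\|^2$ has mass one, so
$\tau(B_j)\le1/n$ for some $j$. Consider the Pick problem at the points $\infty$
and $a=j+\epsilon$, with
\[
X=T_g,\qquad g(z)=\frac{\epsilon^2}{z-j}-\epsilon .
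\]
Since $g(a)=0$, for each $f\in H^2_\sigma$ the functions $gf$ and
$f(\infty)gk_\infty/\|k_\infty\|^2$ agree at both points. Also $|g|\le1+\epsilon$
on $B_j$ and $g=O(\epsilon)$ on the other circles. Therefore
\[
\|X\|\le\|g\|_{L^2(\tau)}\le n^{-1/2}+O(\epsilon).
\]
On the other hand, if $F$ lifts $X$, then Cauchy's formula gives
\[
\epsilon=|F(a)-F(\infty)|\le\|F\|_\infty\sum_{i=0}^{n-1}\frac{\epsilon^2}{|a-i|-\epsilon^2}
=\|F\|_\infty\,\epsilon\,(1+O(\epsilon)).
\]
The error terms do not depend on $\sigma$. Taking $\epsilon$ small completes the
proof. \qed

\section{The Constant for the Annulus}

This section proves Theorem \ref{thm:annulus}. Fix a model over $H^2_t$ and an
$X$ commuting with $T$. For $s>0$, give $\cM$ the equivalent Hilbert space norm
\[
\|m\|_s=\min\{\|f\|_s:V^*f=m\},
\]
and let $\|X\|_s$ be the corresponding operator norm. Then $\|X\|_t=\|X\|$. Since
$\|Tm\|_s=\|m\|_{q^2s}$ and $T$ is invertible, $\|X\|_{q^2s}=\|X\|_s$.

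\subsection{The whole family of norms}
In finite multiplicity the next lemma is a form of the theorems of Abrahamse
\cite{Ab} and Ball \cite{B}. We include a proof valid in any multiplicity.

\begin{lemma}\label{lem:family}
$X$ has a lifting $F$ with $\|F\|_\infty\le\sup_s\|X\|_s$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the strip $\log q<\re\zeta<0$. By the Paley--Wiener theorem, its
$\cH$-valued Hardy space $\mathbf H$ consists of the functions
\[
g(\zeta)=\int_{\mathbb R}\check g(\xi)e^{\xi\zeta}\,d\xi,\qquad
\|g\|^2=\int_{\mathbb R}\|\check g(\xi)\|^2(1+q^{2\xi})\,d\xi<\infty .
\]
Put $g_\alpha(z)=\sum_j\check g(\alpha+j)z^j$. Then $g_{\alpha+1}=z^{-1}g_\alpha$ and
\[
g(\zeta)=\int_0^1e^{\alpha\zeta}g_\alpha(e^\zeta)\,d\alpha,\qquad
\|g\|^2=\int_0^1\|g_\alpha\|_{q^{2\alpha}}^2\,d\alpha .
\]
Let $\mathbf M$ be the Hilbert space of functions $m:\mathbb R\to\cM$ with
$m(\alpha+1)=T^{-1}m(\alpha)$ and
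$\|m\|^2=\int_0^1\|m(\alpha)\|_{q^{2\alpha}}^2\,d\alpha<\infty$. The formula
$(\mathbf Pg)(\alpha)=V^*g_\alpha$ defines a coisometry
$\mathbf P:\mathbf H\to\mathbf M$. Applying $X$ pointwise defines an operator
$\mathbf X$ on $\mathbf M$ of norm at most $\sup_s\|X\|_s$.

Consider those $f\in H^\infty(\Sigma)$ for which $M_f$ leaves $\ker\mathbf P$
invariant and $\mathbf PM_f\mathbf P^*$ commutes with $\mathbf X$. They form a
linear space closed under bounded pointwise limits. It contains $e^{a\zeta}$ for
each real $a$, since this function acts by translating $\alpha$. So it is all of
$H^\infty(\Sigma)$: to approximate a given $f$, multiply by $e^{\epsilon\zeta^2}$,
periodize with a large imaginary period, and take Fej\'er means.

Now let $f$ be a conformal map of $\Sigma$ onto the disc. Then $M_f$ is a shift
whose commutant consists of the bounded analytic multipliers. The
Sz.-Nagy--Foias theorem gives $\widetilde F\in H^\infty(\Sigma,\cB(\cH))$ with
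\begin{equation}\label{eq:strip}
\mathbf PM_{\widetilde F}=\mathbf X\mathbf P,\qquad\|\widetilde F\|_\infty\le\|\mathbf X\| .
\end{equation}
Translation of $\zeta$ by $2\pi i$ multiplies $g_\alpha$ by $e^{2\pi i\alpha}$, and
this multiplication commutes with $\mathbf X$. Hence each
$\widetilde F(\cdot+2\pi il)$, $l\in\mathbb Z$, satisfies \eqref{eq:strip}. So does
a pointwise weak operator cluster point of their Ces\`aro means. This cluster
point is periodic, so it has the form $F(e^\zeta)$, and it acts on $\mathbf H$ by
$g_\alpha\mapsto Fg_\alpha$. Taking $g_\alpha$ constant on $[0,1)$ in
\eqref{eq:strip} gives $V^*M_F=XV^*$.
\end{proof}

\subsection{The upper bound}
It remains to show that $\|X\|_s\le C_t\|X\|$ for $q^2t\le s\le t$. Write
$s=at+(1-a)q^2t$ with $0\le a\le1$, and put $c=(1-a)q$. Define
\[
\Pi:H^2_t\oplus H^2_t\to H^2_s,\qquad\Pi(f,g)=\sqrt a\,f+\sqrt{cq}\,z^{-1}g .
\]
Let $w_j=1+tq^{2j}$ and $\theta_j=w_{j+1}/(qw_j)$. Then
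$\|z^j\|_s^2=w_j(a+c\theta_j)$. So $\Pi\Pi^*$ is diagonal in the monomials, with
entries
\[
\|z^j\|_s^2\Big(\frac a{w_j}+\frac{cq}{w_{j+1}}\Big)
=(a+c\theta_j)(a+c\theta_j^{-1})=(a-c)^2+ac\,(2+\theta_j+\theta_j^{-1}).
\]
With $x=tq^{2j+1}$ we have $\theta_j=(1+qx)/(q+x)$, and therefore
\[
2+\theta_j+\theta_j^{-1}=\frac{(1+q)^2}{q\,\chi(x)},\qquad
\chi(x)=1+\frac{(1-q)^2x}{q(1+x)^2}.
\]
The function $\chi$ decreases as $|\log x|$ increases. Among the numbers
$tq^{2j+1}$, the least value of $|\log x|$ occurs at $t/q$. Thus
$1\le\chi(x)\le\chi(t/q)=C_t^2$, and
\[
C_t^{-2}\beta^2I\preceq\Pi\Pi^*\preceq\beta^2I,\qquad
\beta^2=(a-c)^2+ac(1+q)^2/q>0 .
\]
Consequently $\|\Pi\|\le\beta$, and every $u\in H^2_s\otimes\cH$ can be written as
$\Pi(f,g)$ with $\|(f,g)\|\le C_t\|u\|_s/\beta$. Since $X$ commutes with $T^{-1}$,
\[
XV^*u=\sqrt a\,XV^*f+\sqrt{cq}\,T^{-1}XV^*g=V^*\Pi(VXV^*f,\,VXV^*g).
\]
Hence $\|XV^*u\|_s\le C_t\|X\|\,\|u\|_s$, as required.

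\subsection{Sharpness}
Let $\gamma=q/t$. For large $N$, the function $z^N-\gamma(q/z)^N$ has the $2N$
zeros $z_l=re^{i\pi l/N}$ in $\mathbb A$, where $r^{2N}=\gamma q^N$. (Functions of
this shape are used in \cite{Ts} for a different extremal problem.) Consider the
Pick problem at these points with $X=T^N$.

Given $f=\sum f_jz^j$, put $y_j=tq^{2j}$ and $u=\sum f_jz^j/(1+\gamma^2y_j)$. The
function
\[
\tilde f=z^N(f-u)+\gamma(q/z)^Nu
\]
agrees with $z^Nf$ at each $z_l$. Its first term has modulus $q^N|f-u|$ on $B_1$,
and its second has modulus $\gamma q^N|u|$ on $B_0$. Estimating these two pieces
separately,
\[
\|\tilde f\|_t\le\Big(\sum_j|f_j|^2\frac{\gamma^2y_j}{1+\gamma^2y_j}\Big)^{1/2}
+(1+\gamma)q^N\|f\|_t .
\]
Because $\gamma y_j=q^{2j+1}$,
\[
\frac{\gamma^2y_j}{(1+\gamma^2y_j)(1+y_j)}
=\frac{\gamma^2}{1+\gamma^2+\gamma(q^{2j+1}+q^{-2j-1})}
\le\frac{q^2}{(1+t)(q^2+t)} .
\]
Therefore $\|X\|\le q/\sqrt{(1+t)(q^2+t)}+o(1)$ as $N\to\infty$.

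If $F=\sum F_jz^j$ lifts $X$, then $F(z_l)=(-1)^lr^N$. Averaging $(-1)^lF(z_l)$
over $l$ gives $r^N=\sum_{m\text{ odd}}F_{mN}r^{mN}$. For $j>0$ we have
$|F_j|\le\|F\|_\infty$ and $|F_{-j}|\le q^j\|F\|_\infty$. Since
$(q/r)^N=r^N/\gamma\to0$, it follows that
$1\le\|F\|_\infty(1+\gamma^{-1}+o(1))$. Thus $\|F\|_\infty\ge q/(q+t)-o(1)$, and
$\|F\|_\infty/\|X\|\ge C_t-o(1)$. \qed

\section{Details on the Minimal Inner Functions}\label{sec:details}

In this section $\kappa$ denotes a positive constant which depends only on
$\Omega$ and $b$, and which may change from line to line.

\subsection{Herglotz measures}
We recall some classical facts; see \cite{AHR,BG1,Fi}. Let $p(z,x)$ be the
Poisson kernel with respect to $\omega$, and let $u_j$ be the harmonic function
equal to $1$ on $B_j$ and $0$ on the rest of the boundary. Define $Q_j$ by
$Q_j\,d\omega=(\partial u_j/\partial\mathbf n)\,ds$, with the outward normal. The
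$Q_j$ are real analytic, $\sum_{j=0}^{n-1}Q_j=0$, and $\int Q_j\,d\omega=0$. By
Hopf's lemma, $Q_j>0$ on $B_j$ and $Q_j<0$ on the other curves.

Call a positive $N\times N$ matrix measure $\nu$ on $\partial\Omega$
\emph{admissible} if $\nu(\partial\Omega)=I$ and $\int Q_j\,d\nu=0$ for all $j$.
The integrals $\int Q_j\,d\nu$ are the periods of the harmonic conjugate of
$\int p(z,x)\,d\nu(x)$. So the formula $\re\Phi(z)=\int p(z,x)\,d\nu(x)$ is a
bijection between admissible measures and analytic $\Phi$ with $\re\Phi\succeq0$
and $\Phi(b)=I$.

Remove the periods of $p(\cdot,x)$ by subtracting $\sum_{j\ge1}Q_j(x)\ell_j$, where
the $\ell_j$ are fixed functions, harmonic near $\oO$ and zero at $b$. The result
is the real part of an analytic function $\eta(\cdot,x)$ with $\eta(b,x)=1$, and
\[
\Phi(z)=\int\eta(z,x)\,d\nu(x).
\]
Reflection of the Green function shows that these kernels have the same
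singularities as in a half plane. That is, $\eta(\cdot,x)$ is meromorphic near
$\oO$ with a single simple pole, at $x$. Its residue is bounded above and below
in modulus, and its regular part is bounded on $\Omega$, uniformly in $x$. Also
$p(z,x)\le\kappa\,d(z)|z-x|^{-2}$, where $d(z)$ is the distance from $z$ to
$\partial\Omega$. Hence
\begin{equation}\label{eq:eta}
|z-x|\,|\eta(z,x)|\le\kappa,\qquad p(z,x)\le\kappa\,d(z)\big(1+|\eta(z,x)|^2\big).
\end{equation}

For finitely supported $\nu$, let $\deg\nu=\sum_x\rank\nu(\{x\})$.

\begin{lemma}\label{lem:degree}
The relation $\Phi=(I+\psi)(I-\psi)^{-1}$ is a bijection between inner functions
$\psi$ with $\psi(b)=0$ and finitely supported admissible measures $\nu$. The
order of vanishing of $\det(I-\psi)$ at $x\in\partial\Omega$ is $\rank\nu(\{x\})$,
and the degree of $\psi$ is $\deg\nu$.
\end{lemma}

\begin{proof}
If $\psi$ is inner, then $\re\Phi$ vanishes at all but finitely many boundary
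points, so $\nu$ has finite support. Conversely, if $\nu$ has finite support, then
$\psi=(\Phi-I)(\Phi+I)^{-1}$ is meromorphic near $\oO$ and contractive in $\Omega$.
So it is analytic near $\oO$. It is inner because $\re\Phi=0$ on
$\partial\Omega$ away from the atoms.

Let $g=\det(I-\psi)=2^N/\det(I+\Phi)$. The residue of $I+\Phi$ at $x$ is a nonzero
multiple of $\nu(\{x\})$. The compression of $I+\Phi$ to $\ker\nu(\{x\})$ is
analytic at $x$, and is invertible there because its real part is at least $I$.
Hence $\det(I+\Phi)$ has a pole of order exactly $\rank\nu(\{x\})$ at $x$.

Thus $g$ has $\deg\nu$ zeros on $\partial\Omega$ and none in $\Omega$. By the
argument principle with an indented contour, $\arg g$ increases by a total of
$\pi\deg\nu$ along the boundary arcs between these zeros. On $\partial\Omega$ we
have $\det\psi=(-1)^Ng/\bar g$, so $\det\psi$ has winding number $\deg\nu$.
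\end{proof}

\subsection{Uniformity}
A \emph{dilation} of $\nu$ is a Hilbert space $\cK\supset\mathbb C^N$ with a
spectral measure on $\partial\Omega$ which compresses to $\nu$. Bounded Borel
functions act on $\cK$ through this spectral measure. Let $P$ be the projection
onto $\mathbb C^N$. Dilations exist by Naimark's theorem. For finitely supported
$\nu$, their least dimension is $\deg\nu$.

\begin{lemma}\label{lem:gram}
Let $\cK$ be a dilation of an admissible $\nu$, and define
$J:(\mathbb C^N)^n\to\cK$ by
\[
J(v,v_1,\dots,v_{n-1})=v+\sum_{j\ge1}Q_jv_j .
\]
Then $\|\mathbf v\|\le\kappa\|J\mathbf v\|$ for all $\mathbf v$.
\end{lemma}

\begin{proof}
Choose $c,c'>0$ with $c\le|Q_i|\le c'$ for all $i$. Then
$0=\int Q_i\,d\nu\preceq c'\nu(B_i)-c(I-\nu(B_i))$, so
\begin{equation}\label{eq:mass}
\nu(B_i)\succeq\frac c{c+c'}I .
\end{equation}
For $i\ne j$ put $S_{ij}=-\int_{B_i}Q_j\,d\nu$. By \eqref{eq:mass},
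$S_{ij}\succeq\kappa^{-1}I$. The identities $\sum_jQ_j=0$ and $\int Q_i\,d\nu=0$
give, for each $i$,
\begin{equation}\label{eq:balance}
\sum_{j\ne i}S_{ij}=\int_{B_i}Q_i\,d\nu=\sum_{j\ne i}S_{ji}.
\end{equation}
Set $v_0=0$, $y=\sum_jQ_jv_j$ and $y'=\sum_i1_{B_i}v_i$. Then
$\langle y,y'\rangle=\sum_{i\ne j}\langle S_{ij}(v_i-v_j),v_i\rangle$, and so
\[
2\re\langle y,y'\rangle=\sum_{i\ne j}\langle S_{ij}(v_i-v_j),v_i-v_j\rangle
+\sum_{i\ne j}\big(\langle S_{ij}v_i,v_i\rangle-\langle S_{ij}v_j,v_j\rangle\big).
\]
The second sum vanishes by \eqref{eq:balance}. The terms with $i=0$ show that the
first is at least $\kappa^{-1}\sum\|v_j\|^2$. Since $\|y'\|^2\le\sum\|v_j\|^2$, the
Cauchy--Schwarz inequality gives $\sum\|v_j\|^2\le\kappa\|y\|^2$. Finally
$y\perp v$, because $\nu$ is admissible.
\end{proof}

In particular every dilation has dimension at least $nN$. With Lemma
\ref{lem:degree}, this shows that an inner function of size $N$ vanishing at $b$
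has degree at least $nN$.

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Let $\psi\in\Psi$ correspond to $\Phi$ and $\nu$, and take a dilation of dimension
$nN$. Then $J$ is invertible, so $J^*$ has the same lower bound as $J$. That is,
\begin{equation}\label{eq:frame}
\|y\|\le\kappa\Big(\|Py\|+\sum_{j\ge1}\|PQ_jy\|\Big),\qquad y\in\cK .
\end{equation}
Fix $z\in\Omega$ and $v\in\mathbb C^N$. Put $y=\eta(z,\cdot)v$, so that
$Py=\Phi(z)v$. Let $x_0$ be a boundary point nearest to $z$. For
$x\in\partial\Omega$ we have $|x-x_0|\le2|x-z|$, and \eqref{eq:eta} gives
$|Q_j(x)-Q_j(x_0)|\,|\eta(z,x)|\le\kappa$. Hence
$\|PQ_jy-Q_j(x_0)\Phi(z)v\|\le\kappa\|v\|$. By \eqref{eq:frame} and
$\re\Phi\succeq0$,
\[
\|v\|^2+\|y\|^2\le\kappa\big(\|v\|^2+\|\Phi(z)v\|^2\big)\le\kappa\|u\|^2,
\qquad u=(I+\Phi(z))v .
\]
The second inequality in \eqref{eq:eta} now gives
\[
\|u\|^2-\|\psi(z)u\|^2=4\re\langle\Phi(z)v,v\rangle
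\le\kappa\,d(z)\big(\|v\|^2+\|y\|^2\big)\le\kappa\,d(z)\|u\|^2 .
\]
Every $u\in\mathbb C^N$ arises in this way. So $\|\psi(z)^{-1}\|\le2$ on a collar
inside $\partial\Omega$ which does not depend on $\psi$. If $z\mapsto z^\sharp$ is
the anticonformal reflection in $\partial\Omega$, then
$\psi(z^\sharp)=(\psi(z)^*)^{-1}$ defines the required extension.
\end{proof}

\subsection{Dilation to minimal degree}

\begin{lemma}\label{lem:dilate}
Every finitely supported admissible $\nu$ is a compression of the measure of some
$\psi\in\Psi$.
\end{lemma}

\begin{proof}
The vectors $Q(x)=(Q_1(x),\dots,Q_{n-1}(x))$ generate $\mathbb R^{n-1}$ as a
convex cone. Otherwise some nontrivial combination $\sum_{j\ge1}c_jQ_j$ would be
nonnegative. Its integral against $\omega$ is zero, so it would vanish
identically, contradicting Lemma \ref{lem:gram} for $\nu=\omega$.

We use induction on $\deg\nu-nN\ge0$. If this number is zero, apply Lemma
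\ref{lem:degree}. Otherwise take a dilation $\cK$ of dimension $\deg\nu$ and a
nonzero $e\in\cK$ orthogonal to the range of $J$. By Carath\'eodory's theorem for
cones, there is a positive measure $\tau$, supported on at most $n-1$ points, with
$\int Q_j\,d\tau=-\langle Q_je,e\rangle$ for $j\ge1$.

Compress the spectral measure of $\cK\oplus L^2(\tau)$ to the subspace
$\mathbb C^N\oplus\mathbb C(e\oplus1)$. By the choice of $e$ and $\tau$, each $Q_j$
compresses to zero. So the resulting measure $\nu'$ is admissible, of size $N+1$,
and compresses to $\nu$. Moreover
\[
\deg\nu'-n(N+1)\le\deg\nu+(n-1)-n(N+1)<\deg\nu-nN .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:schur}}
One inclusion is in Lemma \ref{lem:coll}. For the other, let $\cC$ be the class of
kernels
\[
K(z,w)=H(z)\big(I-Z(z)Z(w)^*\big)H(w)^*,
\]
where $Z=\rho\circ E$ and $H$ is any operator-valued function on $\Omega$. It is
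enough to show that $I-F(z)F(w)^*$ lies in $\cC$ when $\|F\|_\infty\le1$. For then
$Z(w)^*H(w)^*h\oplus h\mapsto H(w)^*h\oplus F(w)^*h$ is isometric, and it extends
to a unitary $U^*$ as in Section \ref{sec:proof}. This gives \eqref{eq:HU}, and
solving for $H$ shows that $F$ is a transfer function.

The class $\cC$ is closed under sums and under congruences
$K\mapsto L(z)K(z,w)L(w)^*$. It is also closed under pointwise weak operator limits
of pointwise bounded nets $K_\alpha$. Indeed,
$\|H_\alpha(z)\|^2\le\|K_\alpha(z,z)\|/(1-\|E(z)\|^2)$, so the maps
$a\mapsto H_\alpha(z)\rho_\alpha(a)H_\alpha(w)^*$ have a pointwise cluster point
$\Lambda(z,w)$. It satisfies
$\sum_{i,j}\langle\Lambda(z_i,z_j)(a_i^*a_j)h_j,h_i\rangle\ge0$. The Stinespring
construction for this form gives $\Lambda(z,w)(a)=H(z)\rho(a)H(w)^*$, and the limit
kernel is $\Lambda(z,w)(1-E(z)E(w)^*)$.

We will also use that $I-F(z)F(w)^*$ and $\Phi(z)+\Phi(w)^*$ are congruent to each
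other when $\Phi=(I+F)(I-F)^{-1}$.

\emph{Step 1: $I-\psi(z)\psi(w)^*$ lies in $\cC$ for each $\psi\in\Psi$.}
For the system (a), take $\rho$ to be evaluation at $\psi$.

For the system (b), replace $\psi$ by $\psi\,\psi(1)^*$, which has the same kernel.
Then $\psi(1)=I$, so $\det(I-\psi)$ vanishes to order at least $N$ at $1$. By Lemma
\ref{lem:degree}, $\nu(\{1\})$ has rank $N$. By \eqref{eq:mass}, the ranks of the
atoms on $B_1$ add up to at least $N$. Since $\deg\nu=2N$, there is no other atom
on $B_0$. The condition $\int Q_1\,d\nu=0$ now gives
\[
\nu=\sum_{x\in B_1}\nu(\{x\})\,(\delta_x+c_x\delta_1),\qquad c_x=-Q_1(x)/Q_1(1)>0 .
\]
Each $(\delta_x+c_x\delta_1)/(1+c_x)$ is a scalar admissible measure of degree two
with an atom at $1$. It therefore corresponds to some $\psi_x\in\Psi_1$. Thus
\[
\Phi=\sum_{x}(1+c_x)\,\nu(\{x\})\,\frac{1+\psi_x}{1-\psi_x},
\]
and $\Phi(z)+\Phi(w)^*$ lies in $\cC$.

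\emph{Step 2: $\Phi(z)+\Phi(w)^*$ lies in $\cC$ for every admissible $\nu$.}
For finitely supported $\nu$ this follows from Step 1 and Lemma \ref{lem:dilate}.
In general, Carath\'eodory's theorem gives a finitely supported positive matrix
measure with the same integrals as $\nu$ against $1$, the $Q_j$, and any finitely
many of the functions $\eta(z,\cdot)$. So $\Phi$ is the pointwise limit of a
pointwise bounded net of functions already treated.

\emph{Step 3: the general case.}
Let $F$ be matrix-valued with $\|F\|_\infty<1$. Its transform $\Phi$ can be
normalized to $\Phi(b)=I$ by subtracting a skew-adjoint constant and applying an
invertible constant congruence. So Step 2 applies. For an arbitrary $F$ in the
unit ball, it follows that $\cC$ contains
\[
P-r^2PF(z)PF(w)^*P
\]
for every finite rank projection $P$ on $\cH$ and every $0<r<1$. Let $P\to I$ and
$r\to1$. \qed

\end{document}
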